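\documentclass[11pt,a4paper,reqno]{article}
\usepackage[margin=30mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{problem}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Ch}{\widehat{\mathbb{C}}}
\newcommand{\PR}{\mathcal{P}(\mathbb{R})}
\newcommand{\Univ}{\mathrm{Univ}(\mathbb{R})}
\newcommand{\QID}{\mathrm{QID}}
\newcommand{\Pol}{\mathrm{Pol}(\boxplus)}
\newcommand{\wto}{\xrightarrow{w}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{On limits of freely quasi-infinitely divisible distributions}
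\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that a probability measure on $\R$ is a weak limit of freely quasi-infinitely divisible (FQID) distributions if and only if its Cauchy transform is univalent on the upper half-plane. The closure in total variation is the same. This class is also the weak closure of the distributions with finitely many nonzero free cumulants, which determines how far Marcinkiewicz's theorem fails in free probability. Moreover, it is the class of limits in the free Khintchine theorem when deconvolution is allowed. It is nowhere dense, yet it contains $\mu\boxplus\mu$ for every probability measure $\mu$. We also answer the three open questions of Hotta, M\l otkowski, Sakuma and Ueda on FQID distributions.
\end{abstract}

\tableofcontents

\section{Introduction}

Infinitely divisible distributions owe their place in probability theory to limit theorems. By Khintchine's theorem, they are exactly the weak limits of sums of independent, uniformly small random variables. Bercovici and Pata \cite{BP00} proved the corresponding statement for free independence. In both theories the class is weakly closed, and it is parametrized by a L\'evy-Khintchine formula with a positive measure.

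Allowing this measure to be signed gives the quasi-infinitely divisible distributions. In the classical case this changes the limit theory completely: Lindner, Pan and Sato \cite[Theorem 4.1]{LPS} proved that these distributions are weakly dense among all probability measures on $\R$. Kutlu \cite{Ku} showed that this fails on $\R^d$ for $d\ge2$, and Khartov \cite{Kh} studied denseness in total variation.

The free counterpart, the class $\QID(\boxplus)$ of freely quasi-infinitely divisible (FQID) distributions, was introduced by Hotta, M\l otkowski, Sakuma and Ueda \cite{HMSU}. They constructed many examples. They also proved that an FQID distribution cannot have two atoms, which rules out the discrete distributions used in the classical density theorem. They left three questions open \cite[Sections 3.3 and 3.5]{HMSU}. Is the class weakly closed? Does weak convergence within the class force convergence of the characteristic pairs? Does a compactly supported FQID distribution have a compactly supported signed measure? Behind the first question lies the basic one of which distributions are limits of FQID distributions.

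There is an older question of the same kind. By Marcinkiewicz's theorem \cite{Ma}, a nondegenerate distribution with finitely many nonzero classical cumulants is Gaussian. Bercovici and Voiculescu \cite{BV95} discovered that the free analog is false, because small analytic perturbations of the semicircular $R$-transform are again $R$-transforms. Chistyakov and G\"otze \cite{CG11} gave a topological criterion for a given polynomial to be an $R$-transform, and made it explicit for four cumulants. These results do not say which distributions can be approximated from the class $\Pol$ of distributions with finitely many nonzero free cumulants.

We show that the two questions have the same answer. Let $\Univ$ be the set of probability measures whose Cauchy transform is univalent on the upper half-plane. Our main result, Theorem \ref{main}, states that in the weak topology
\[
\overline{\QID(\boxplus)}=\overline{\Pol}=\Univ .
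\]
No moment or support condition is imposed. The closure of $\QID(\boxplus)$ in total variation is the same, and so is the class of limits of infinitesimal arrays when free deconvolution is allowed. Franz, Hasebe and Schlei{\ss}inger \cite{FHS} identified $\Univ$ with the marginal laws of processes with monotonically independent increments. Thus free L\'evy-Khintchine theory with signed measures produces, in the limit, exactly the laws of monotone additive processes.

Necessity of univalence comes from an identity already used in \cite{BV93,HMSU}. The main work is the converse. Runge's theorem approximates a Voiculescu transform by rational functions, but such an approximation need not be the transform of a positive measure. We therefore first find a dense subset of $\Univ$ on which positivity survives all small perturbations. The perturbation argument extends the one of \cite{BV95} for the semicircle law, and the density argument follows the pattern of Carath\'eodory's kernel theorem.

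Section 2 collects the tools we use. In Section 3 we prove the main theorem. Section 4 gives examples; in particular, $\mu\boxplus\mu$ always lies in the closure, and the FQID class is not closed. In Section 5 we answer the other two questions of \cite{HMSU}, and we describe the compactly supported members of the closure by their free cumulants.

\section{Preliminaries}

\subsection{Cauchy and Voiculescu transforms}

We write $\PR$ for the Borel probability measures on $\R$ and $\wto$ for weak convergence. The symbols $\C^\pm$, $\D$ and $\Ch$ denote the open upper and lower half-planes, the unit disc and the Riemann sphere. An analytic function is \emph{real-symmetric} if its domain is symmetric about $\R$ and $f(\bar w)=\overline{f(w)}$.

The Cauchy transform and the $F$-transform of $\mu\in\PR$ are
\[
G_\mu(z)=\int_\R\frac{\mu(dx)}{z-x},\qquad F_\mu(z)=\frac1{G_\mu(z)},\qquad z\in\C^+ .
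\]
On a truncated cone $\Gamma_{\alpha,\beta}=\{w:\Im w>\beta,\ |\Re w|<\alpha\Im w\}$ with $\beta$ large enough, $F_\mu$ has an inverse with $F_\mu^{-1}(w)=w+o(w)$ as $w\to\infty$. The Voiculescu transform $\varphi_\mu(w)=F_\mu^{-1}(w)-w$ satisfies $\varphi_{\mu\boxplus\nu}=\varphi_\mu+\varphi_\nu$, and
\begin{equation}\label{inv}
F_\mu(z)+\varphi_\mu(F_\mu(z))=z
\end{equation}
for $z=iy$ with $y$ large. The following facts are standard; see \cite[Section 5]{BV93} for the first two. The third is Stieltjes inversion, and the fourth is dominated convergence.

\begin{prop}\label{facts}
\begin{enumerate}[\rm(1)]
\item An analytic map $F:\C^+\to\C^+$ is an $F$-transform if and only if $F(iy)/iy\to1$ as $y\to\infty$. In this case $\Im F(z)\ge\Im z$.
\item We have $\mu_n\wto\mu$ if and only if $F_{\mu_n}\to F_\mu$ pointwise. The convergence is then locally uniform, and $\varphi_{\mu_n}(iy)\to\varphi_\mu(iy)$ for all large $y$.
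\item As $y\downarrow0$, the measures $-\pi^{-1}\Im G_\mu(x+iy)\,dx$ converge weakly to $\mu$. Their densities converge almost everywhere to the density of the absolutely continuous part of $\mu$, and $iyG_\mu(a+iy)\to\mu(\{a\})$.
\item For every $c>0$, $F_\mu(z)\to\infty$ as $z\to\infty$ with $\Im z\ge c$.
\end{enumerate}
\end{prop}

A measure $\mu$ has compact support if and only if $\varphi_\mu$ extends to a real-symmetric analytic function near $\infty\in\Ch$. Its free cumulants are then given by
\[
\varphi_\mu(w)=\sum_{n\ge1}\kappa_n(\mu)\,w^{1-n};
\]
see \cite{NS}. Thus $\Pol$ consists of those $\mu$ for which $\varphi_\mu$ is a polynomial in $1/w$.

\subsection{Freely quasi-infinitely divisible distributions}

Following \cite{HMSU}, we call $\mu\in\PR$ \emph{FQID} if
\begin{equation}\label{LK}
\varphi_\mu(w)=b+\int_\R\frac{1+xw}{w-x}\,\tau(dx)
\end{equation}
with $b\in\R$ and a finite signed measure $\tau$. Positive $\tau$ give the freely infinitely divisible (FID) distributions. By \cite[Section 3.1]{HMSU}, the \emph{free characteristic pair} $(b,\tau)$ is unique, and $\mu$ is FQID exactly when $\mu\boxplus\rho=\sigma$ for some FID distributions $\rho$ and $\sigma$.

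For $E\subset\R$, let $\QID_E(\boxplus)$ be the set of FQID distributions whose $\tau$ is carried by a finite subset of $E$. Since $\frac{1+xw}{w-x}=x+\frac{1+x^2}{w-x}$, these are the distributions whose Voiculescu transform has the form
\begin{equation}\label{simple}
c_0+\sum_{k=1}^N\frac{c_k}{w-y_k},\qquad c_k\in\R,\quad y_k\in E .
\end{equation}
When $0\notin E$, they are built from finitely many dilated Marchenko-Pastur laws by free convolution, deconvolution and translation, as in \cite[Section 4.3]{HMSU}.

An array $\{\nu_{n,k}\}_{n\ge1,\,1\le k\le k_n}\subset\PR$ is \emph{infinitesimal} if $\max_k\nu_{n,k}(\{|x|>\eps\})\to0$ for every $\eps>0$.

\subsection{Univalent Cauchy transforms}

Clearly $\mu\in\Univ$ if and only if $F_\mu$ is injective on $\C^+$. The set $\Univ$ is weakly closed by Hurwitz's theorem. We use the basic facts on conformal maps of Jordan domains \cite{Po}, and Runge's theorem in the following form \cite[Theorem 13.6]{Ru}. Let $Q\subsetneq\Ch$ be compact, and choose one point in each component of $\Ch\setminus Q$. Then every function analytic near $Q$ is a uniform limit on $Q$ of rational functions with poles only at the chosen points.

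The next two results are needed only in Sections 4 and 5.

\begin{prop}[{\cite[Section 1.3]{FHS}}]\label{FHS}
A probability measure belongs to $\Univ$ if and only if it is the law at time $1$ of a self-adjoint additive monotone increment process. Every unimodal distribution belongs to $\Univ$.
\end{prop}

\begin{prop}[Horn \cite{Ho}, FitzGerald \cite{Fi}]\label{Horn}
Let $f$ be a real-valued analytic function on an open interval $J$, with $f'>0$. Then $f$ continues to a univalent map of $\C^+$ into itself if and only if the kernel $L(x,y)=\log\frac{f(x)-f(y)}{x-y}$ is conditionally positive semidefinite. This means that $\sum_{j,k}c_jc_kL(x_j,x_k)\ge0$ for all $x_j\in J$ and all real $c_j$ with $\sum_jc_j=0$.
\end{prop}

\section{The closure of the class of FQID distributions}

\subsection{Main theorem and necessity of univalence}

\begin{thm}\label{main}
For $\mu\in\PR$, the following conditions are equivalent.
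\begin{enumerate}[\rm(i)]
\item $\mu\in\Univ$.
\item $\mu$ is a weak limit of FQID distributions.
\item $\mu$ is a limit in total variation of distributions in $\QID_\R(\boxplus)$.
\item $\mu$ is a weak limit of distributions with finitely many nonzero free cumulants.
\item There are $\mu_n\wto\mu$ and infinitesimal arrays $\{\rho_{n,k}\}$ and $\{\sigma_{n,k}\}$ such that
\[
\mu_n\boxplus\rho_{n,1}\boxplus\cdots\boxplus\rho_{n,k_n}=\sigma_{n,1}\boxplus\cdots\boxplus\sigma_{n,k_n}\qquad\text{for all }n.
\]
\end{enumerate}
\end{thm}

The proof gives more information about the approximating distributions.

\begin{thm}\label{refined}
Let $\mu\in\Univ$.
\begin{enumerate}[\rm(1)]
\item If $E\subset\R$ has a finite accumulation point, then $\mu$ is a weak limit of distributions in $\QID_E(\boxplus)$.
\item If $\mu$ has no atom, then it is a limit in total variation of distributions in $\Pol$.
\item If $\mu$ has compact support, then each of $\Pol$ and $\QID_\R(\boxplus)$ contains a sequence $\mu_n\wto\mu$ with $\kappa_j(\mu_n)\to\kappa_j(\mu)$ for every $j$.
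\end{enumerate}
\end{thm}

Both theorems are proved in Section \ref{sec:proof}. We start with the implications that need no approximation theory.

\begin{lem}\label{nec}
In Theorem \ref{main}, we have $\rm(iv)\Rightarrow(i)$ and $\rm(iii)\Rightarrow(ii)\Rightarrow(v)\Rightarrow(i)$.
\end{lem}

\begin{proof}
If $\nu\in\Pol$, then $\varphi_\nu$ is analytic on $\C^+$. Hence \eqref{inv} holds for $\nu$ on all of $\C^+$, and $F_\nu$ is injective. As $\Univ$ is closed, (iv) implies (i).

It is trivial that (iii) implies (ii). Assume (ii), so that $\mu_n\wto\mu$ and $\mu_n\boxplus\rho_n=\sigma_n$ with $\rho_n,\sigma_n$ FID. Then (v) holds with $\rho_{n,k}=\rho_n^{\boxplus1/k_n}$ and $\sigma_{n,k}=\sigma_n^{\boxplus1/k_n}$, provided that $k_n$ grows fast enough.

Assume (v), and fix an arbitrary truncated cone $\Gamma_0$. By tightness, $F_{\mu_n}(z)/z\to1$ as $z\to\infty$ in $\Gamma_0$, uniformly in $n$. On bounded parts of $\Gamma_0$ the functions $F_{\mu_n}$ are uniformly bounded, and $\Im F_{\mu_n}(z)\ge\Im z$. Hence a single cone $\Gamma=\Gamma_{\alpha,\beta}$ contains $F_{\mu_n}(\Gamma_0)$ for all $n$.

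Choose $c\in(0,1)$ so small that the discs $B_w=\{z:|z-w|\le c|w|\}$, $w\in\Gamma$, lie in $\Gamma'=\Gamma_{2\alpha,\beta/2}$. There is a constant $C$ such that
\[
|zG_\nu(z)-1|\le\int_\R\frac{|x|}{|z-x|}\,\nu(dx)\le C\int_\R\frac{|x|}{1+|x|}\,\nu(dx),\qquad z\in\Gamma',\ \nu\in\PR .
\]
So for large $n$, each measure $\nu$ in the $n$-th row of either array satisfies $|F_\nu(z)-z|\le c|z|/4$ on $\Gamma'$. By Rouch\'e's theorem, the equation $F_\nu(z)=w$ has exactly one solution in $B_w$, and this solution is simple and interior. It depends analytically on $w$, and thus continues $\varphi_\nu$ to $\Gamma$.

It follows that $\varphi_{\mu_n}=\sum_k(\varphi_{\sigma_{n,k}}-\varphi_{\rho_{n,k}})$ continues to $\Gamma$. Therefore \eqref{inv} holds for $\mu_n$ on $\Gamma_0$, and $F_{\mu_n}$ is injective there. By Hurwitz's theorem, so is $F_\mu$. Any two points of $\C^+$ lie in a common $\Gamma_0$, which proves (i).
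\end{proof}

\subsection{Atoms and convergence in total variation}

The following proposition contains the theorem on atoms in \cite[Section 3.2]{HMSU}. It reflects a known relation between singular measures and Nevanlinna counting functions, for which see Nieminen and Saksman \cite{NiSa}. We give a direct proof.

\begin{prop}\label{singular}
If $\mu\in\Univ$, then the singular part $\mu_s$ of $\mu$ is zero or a single atom.
\end{prop}

\begin{proof}
Let $m=\max_x\mu(\{x\})$. It suffices to prove that $\mu_s(\R)\le m$. Put $G=G_\mu$, $v=-\Im G$ and $q(\delta)=\sup_x\mu([x-\delta,x+\delta])$, so that $q(\delta)\to m$ as $\delta\downarrow0$. For $z=x+iy$, the Cauchy-Schwarz inequality gives
\[
|G(z)|\le\frac1\delta+\int_{|s-x|\le\delta}\frac{\mu(ds)}{|z-s|}\le\frac1\delta+\Big(\frac{q(\delta)v(z)}{y}\Big)^{1/2}.
\]
Hence for every $\eta>0$ there is $T>0$ such that
\begin{equation}\label{height}
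y\le(m+\eta)\frac{v(z)}{|G(z)|^2}\qquad\text{whenever }|G(z)|\ge T .
\end{equation}

Let $\Phi$ be a smooth convex function vanishing on $(-\infty,T]$, with $\Phi''$ supported in $[T,T+1]$ and $\int\Phi''=1$. Then $\Phi(t)\ge t-T-1$. Fix $y_0>0$. By Proposition \ref{facts}(4), $\Phi(v)$ has bounded support in $\{y\ge y_0\}$. Since $\Delta\Phi(v)=\Phi''(v)|G'|^2$, integration by parts gives
\[
\int_\R\Phi(v(x+iy_0))\,dx=\iint_{y>y_0}(y-y_0)\,\Phi''(v)\,|G'|^2\,dx\,dy .
\]
By \eqref{height} and the injective substitution $G(z)=u-it$, the right side is at most
\[
(m+\eta)\int_T^{T+1}\Phi''(t)\int_\R\frac{t\,du}{u^2+t^2}\,dt=\pi(m+\eta).
\]

Let $O$ be an open set of finite Lebesgue measure $|O|$ which carries $\mu_s$. The left side is at least $\int_Ov(x+iy_0)\,dx-(T+1)|O|$. Letting $y_0\downarrow0$, we obtain
\[
\pi\mu_s(\R)-(T+1)|O|\le\pi(m+\eta).
\]
Now let $|O|\to0$, and then $\eta\to0$.
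\end{proof}

\begin{lem}\label{TV}
Let $\mu_n,\mu\in\Univ$ and $\mu_n\wto\mu$.
\begin{enumerate}[\rm(1)]
\item If $\mu$ has no atom, then $\mu_n\to\mu$ in total variation.
\item If $\mu(\{0\})=m>0$ and $\liminf_n\mu_n(\{a_n\})\ge m$ for some $a_n\in\R$, then $\mu_n\boxplus\delta_{-a_n}\to\mu$ in total variation.
\end{enumerate}
\end{lem}

\begin{proof}
In case (2), the sequence $a_n$ is bounded by tightness, and each of its limit points is an atom of $\mu$. Hence $a_n\to0$ by Proposition \ref{singular}. After translating $\mu_n$, we may assume that $a_n=0$.

In both cases, consider
\[
u_n(\zeta)=\Big(G_{\mu_n}\Big(i\,\frac{1+\zeta}{1-\zeta}\Big)-i\Big)^{-1}=\sum_{k\ge0}d_{n,k}\zeta^k ,
\]
and define $u$ from $\mu$ in the same way. Each $u_n$ maps $\D$ injectively into $\D$, so comparing areas gives $\sum_kk|d_{n,k}|^2\le1$. The coefficients of $u_n$ converge to those of $u$. Together these facts imply that $u_n\to u$ in $L^2$ of the unit circle.

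The boundary values of $u$ are nonzero almost everywhere. Hence the densities $p_n$ of the absolutely continuous parts of $\mu_n$ converge in measure, on bounded intervals, to the corresponding density $p$ of $\mu$. By dominated convergence and Proposition \ref{singular},
\[
\int_\R\min(p_n,p)\,dx+\min\big(\mu_n(\{0\}),\mu(\{0\})\big)\longrightarrow\int_\R p\,dx+\mu(\{0\})=1 .
\]
This proves convergence in total variation.
\end{proof}

\subsection{Distributions of Jordan type}

Let $R>1$, and let $\psi_1,\dots,\psi_p$ be real-symmetric univalent functions on $\{|\zeta|<R\}$ with $\psi_j'(0)>0$ and with pairwise disjoint images. Then $\Im\psi_j(\zeta)$ has the sign of $\Im\zeta$. Put
\[
K(s)=\bigcup_{j=1}^p\psi_j(\{|\zeta|\le s\}),\qquad 0<s<R .
\]
We call $K=K(1)$ a \emph{hull}.

The set $\C^+\setminus K$ is a Jordan domain in $\Ch$. By the Riemann mapping theorem and reflection at $\infty$, there is a conformal map $H$ of $\C^+\setminus K$ onto $\C^+$ with $H(w)=w+O(1)$ as $w\to\infty$. It is unique up to an additive real constant, and $H^{-1}$ is an $F$-transform by Proposition \ref{facts}(1).

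\begin{defn}
A distribution $\mu$ is of \emph{Jordan type with hull $K$} if $F_\mu=H^{-1}$ for such a map $H$.
\end{defn}

For example, the standard semicircle law has hull $\overline\D$ and $H(w)=w+1/w$. In general, $H$ extends by reflection to a real-symmetric function on $\C\setminus K$. It has continuous real boundary values on $\partial K$, and $H'>0$ on $\R\setminus K$. If $0\notin K$, then $F_\mu$ agrees near $H(0)$ with the local inverse of $H$ at $0$, so Proposition \ref{facts}(3) gives
\begin{equation}\label{atom}
\mu(\{H(0)\})=H'(0).
\end{equation}

\begin{prop}\label{dense}
Let $\mu\in\Univ$.
\begin{enumerate}[\rm(1)]
\item For every $x_0\in\R$, there are $\nu_n\wto\mu$ of Jordan type whose hulls are connected and contain $x_0$ in their interior.
\item If $\mu(\{0\})=m>0$, there are $\nu_n\wto\mu$ of Jordan type whose hulls omit $0$ and whose atoms have masses $m_n$ with $\liminf_nm_n\ge m$.
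\item If $\mu$ has compact support and $x_0=0$, then the $\nu_n$ in {\rm(1)} can be chosen with uniformly bounded supports.
\end{enumerate}
\end{prop}

\begin{proof}
We prove (1) and (2) together.

\emph{Step 1: reduction to a Jordan domain.} For $0<\eps<1$, put
\[
f_\eps(z)=z+i\eps\quad\text{in case (1)},\qquad f_\eps(z)=z+\frac{i\eps z}{z+i}\quad\text{in case (2)}.
\]
Then $F=F_\mu\circ f_\eps$ is the $F$-transform of a measure $\mu_\eps$, and $\mu_\eps\wto\mu$ as $\eps\to0$. Let $A=\emptyset$ in case (1) and $A=\{0\}$ in case (2). We claim that $F$ extends to a continuous injection of $\C^+\cup\R\cup\{\infty\}$ into $\C^+\cup A\cup\{\infty\}$ which fixes each point of $A\cup\{\infty\}$. In case (1), this follows from Proposition \ref{facts}(4).

In case (2), we have on the closed upper half-plane
\[
\Re f_\eps'(z)=1-\Re\frac{\eps}{(z+i)^2}>0,\qquad \Im f_\eps(z)\ge\frac{\eps|z|^2}{|z+i|^2}.
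\]
So $f_\eps$ is injective there and sends every point except $0$ into $\C^+$. Proposition \ref{facts}(4) again gives continuity of $F$ at $\infty$. For continuity at $0$, note that $z\mapsto-G_\mu(-1/z)/m$ is an $F$-transform, by Proposition \ref{facts}(1) and (3). Applying Proposition \ref{facts}(4) to it, we see that $F_\mu(\xi)\to0$ when $\xi\to0$ with $\Im(-1/\xi)$ bounded away from zero. Since
\[
\Im\frac{-1}{f_\eps(z)}\ge\frac{\eps}{|z+i+i\eps|^2},
\]
we obtain $F(z)\to0$ as $z\to0$. This proves the claim.

Consequently $\Omega=F(\C^+)$ is a Jordan domain in $\Ch$. In particular, $\Omega$ is the interior of its closure $\overline\Omega$, and $\Ch\setminus\overline\Omega$ is connected.

\emph{Step 2: construction of the hulls.} Let $\overline\Omega^{\,*}$ be the reflection of $\overline\Omega$ in $\R$, and put
\[
V=\Ch\setminus\big(\overline\Omega\cup\overline\Omega^{\,*}\big).
\]
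This is an open subset of $\C$, symmetric about $\R$, with $V\cap\R=\R\setminus A$. Its complement is connected, because $\overline\Omega$ and $\overline\Omega^{\,*}$ share the point $\infty$. Hence every component of $V$ is simply connected.

Every component of $V$ meets $\R$. Indeed, join a point of $V\cap\C^+$ to $-i$ inside $\Ch\setminus\overline\Omega$; the path stays in $V$ up to and including its first visit to $\R$. Points of $V\cap\C^-$ are handled by symmetry. Thus the components $V_j$ are symmetric about $\R$. There is one in case (1), and there are at most two in case (2).

Choose real-symmetric conformal maps $\psi_j$ of $\D$ onto $V_j$ with $\psi_j'(0)>0$, and with $\psi_1(0)=x_0$ in case (1). The sets $K_r=\bigcup_j\psi_j(\{|\zeta|\le r\})$, $0<r<1$, are hulls. They increase to $V$, and $\Omega\subset\C^+\setminus K_r$.

\emph{Step 3: convergence.} Let $H_r$ be the conformal map associated with $K_r$, and put $F_r=H_r^{-1}$ and $\omega_r=H_r\circ F$. We choose the additive constant in $H_r$ so that $\Re\omega_r(i)=0$. Both $F_r$ and $\omega_r$ are $F$-transforms, and $F=F_r\circ\omega_r$. Hence
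\begin{equation}\label{sandwich}
\Im z\le\Im\omega_r(z)\le\Im F(z),\qquad z\in\C^+ .
\end{equation}
In particular, $\omega_r(i)$ stays in a compact subset of $\C^+$, while $F_r(\omega_r(i))=F(i)$. By the Schwarz-Pick lemma and Montel's theorem, every sequence $r\uparrow1$ has a subsequence along which $\omega_r\to\omega$ and $F_r\to\widetilde F$ locally uniformly. The limits are self-maps of $\C^+$ with $\widetilde F\circ\omega=F$.

By Hurwitz's theorem, $\widetilde F$ is univalent and omits $V$. So $\widetilde F(\C^+)$ is an open subset of $\overline\Omega$ containing $\Omega$, and therefore equals $\Omega$. It follows that $\omega=\widetilde F^{-1}\circ F$ is an automorphism of $\C^+$. By \eqref{sandwich}, $\Im\omega(iy)/y\to1$ as $y\to\infty$, so $\omega$ is a real translation. As $\Re\omega(i)=0$, it is the identity. We conclude that $F_r\to F$ as $r\uparrow1$. Thus the distributions with $F$-transforms $F_r$ converge weakly to $\mu_\eps$.

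In case (2), we have $0\notin K_r$ and $f_\eps(iy)=iy\big(1+\frac{\eps}{1+y}\big)$. Hence $F(iy)=(1+\eps)iy/m+o(y)$ as $y\downarrow0$, and \eqref{sandwich} gives
\[
y\le\Im H_r(F(iy))=H_r'(0)\,\frac{1+\eps}{m}\,y+o(y).
\]
By \eqref{atom}, the approximating distribution has an atom of mass at least $m/(1+\eps)$. A diagonal choice of $\eps\to0$ and $r\uparrow1$ now proves (1) and (2).

\emph{Step 4: proof of {\rm(3)}.} Let $\mu$ be supported in $I=[-2\ell,2\ell]$ with $\ell>0$. The function $G_\mu$ is negative and strictly decreasing to the left of $I$, and positive and strictly decreasing to the right of $I$. Hence $F_\mu$ is real-symmetric, univalent and zero-free on $\C\setminus I$.

The function $J_a(\zeta)=a(\zeta+1/\zeta)$ maps $\{|\zeta|>1\}$ conformally onto $\C\setminus[-2a,2a]$. Put $g=F_\mu\circ J_\ell$. For $t>1$, the set $\C\setminus g(\{|\zeta|>t\})$ is bounded by an analytic Jordan curve symmetric about $\R$, and it contains $0$ in its interior. It is therefore a connected hull. The function
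\[
z\longmapsto g\big(tJ_{t\ell}^{-1}(z)\big)=z+O(1)
\]
is the $F$-transform of a distribution of Jordan type with this hull. It is real and nonzero on $\R\setminus[-2t\ell,2t\ell]$, so the distribution is supported in $[-2t\ell,2t\ell]$. As $t\downarrow1$, the function tends to $F_\mu$.
\end{proof}

\subsection{Perturbation of the Voiculescu transform}

We now show that, at a distribution of Jordan type, being a Voiculescu transform is an open condition. The reason is that $\Im H$ becomes negative just inside the upper half of the hull, and this sign survives small real-symmetric perturbations. For the semicircle law, this is the phenomenon found in \cite{BV95}.

\begin{prop}\label{perturb}
Let $\mu$ be of Jordan type, with hull $K$ given by $\psi_1,\dots,\psi_p$ on $\{|\zeta|<R\}$. Let $1/R<s_0<1$ and $Q=\Ch\setminus\operatorname{int}K(s_0)$. Then $\varphi_\mu$ continues to a real-symmetric analytic function near $Q$.

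Suppose that $\varphi_n$ are real-symmetric analytic functions near $Q$ which converge to $\varphi_\mu$ uniformly on $Q$. Then the following hold.
\begin{enumerate}[\rm(1)]
\item For large $n$, $\varphi_n$ is the Voiculescu transform of a compactly supported $\mu_n\in\Univ$.
\item We have $\mu_n\wto\mu$ and $\kappa_j(\mu_n)\to\kappa_j(\mu)$ for every $j$.
\item If $0\notin K$, then $\mu_n$ has an atom whose mass tends to the mass of the atom of $\mu$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $H=F_\mu^{-1}$. The function $h_j=H\circ\psi_j$ is analytic on $\{1<|\zeta|<R\}$ and has real boundary values on the unit circle. The formula
\[
h_j(\zeta)=\overline{h_j(1/\bar\zeta)}
\]
continues it to $\{1/R<|\zeta|<R\}$. This continues $\varphi_\mu(w)=H(w)-w$ to $\Ch\setminus K(1/R)$, which is a neighborhood of $Q$.

Fix $s\in(s_0,1)$. The reflection formula shows that $\Im h_j(\zeta)<0$ when $|\zeta|=s$ and $\Im\zeta>0$. It also shows that $h_j'(\pm s)=-s^{-2}h_j'(\pm1/s)<0$. Hence $\Im h_j(\zeta)/\Im\zeta$ extends to a continuous negative function on the closed upper semicircle. So there is $c>0$ such that
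\begin{equation}\label{sign}
\Im h_j(\zeta)\le-c\,\Im\zeta,\qquad|\zeta|=s,\quad\Im\zeta\ge0,\quad1\le j\le p .
\end{equation}

The errors $e_{n,j}=(\varphi_n-\varphi_\mu)\circ\psi_j$ tend to zero uniformly on $\{s_0<|\zeta|<R\}$. By Cauchy's estimate, $\eta_n=\max_j\max_{|\zeta|=s}|e_{n,j}'(\zeta)|$ tends to zero. Moreover, $e_{n,j}$ is real at $\pm s$. Integrating along the circle from the nearer of these two points, we obtain
\begin{equation}\label{error}
|\Im e_{n,j}(\zeta)|\le\frac\pi2\,\eta_n\Im\zeta,\qquad|\zeta|=s,\quad\Im\zeta\ge0 .
\end{equation}
Put $H_n(w)=w+\varphi_n(w)$ and $D=\C^+\setminus K(s)$. The function $H_n$ is real on $\partial D\cap\R$. Together with \eqref{sign} and \eqref{error}, this shows that for large $n$
\begin{equation}\label{boundary}
\Im H_n\le0\qquad\text{on }\partial D\cap\C .
\end{equation}

Fix such an $n$ and a point $z\in\C^+$. We apply the argument principle to $H_n-z$ on $D\cap\{|w|<T\}$ and let $T\to\infty$. Along $\partial D$ from $-T$ to $T$, the values of $H_n-z$ stay in $\C^-$ by \eqref{boundary}, and they run from $-T+O(1)$ to $T+O(1)$. So the argument increases by $\pi+o(1)$. On the large semicircle we have $H_n(w)-z=w+O(1)$, and the argument again increases by $\pi+o(1)$. Hence $H_n-z$ has exactly one zero $F_n(z)$ in $D$, and this zero is simple.

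The map $F_n:\C^+\to\C^+$ is analytic by the inverse function theorem, and it is injective. Since $\varphi_n$ is bounded on $Q$, we have $F_n(z)=z+O(1)$. By Proposition \ref{facts}(1), $F_n=F_{\mu_n}$ for some $\mu_n\in\Univ$, and by construction $\varphi_{\mu_n}=\varphi_n$. The support of $\mu_n$ is compact because $\varphi_n$ is real-symmetric and analytic at $\infty$. This proves (1).

The function $H-z$ vanishes at $F_\mu(z)\in D$. By Hurwitz's theorem and the uniqueness of the zero $F_n(z)$, we obtain $F_n(z)\to F_\mu(z)$. Hence $\mu_n\wto\mu$. The free cumulants converge because $\varphi_n\to\varphi_\mu$ uniformly near $\infty$. This proves (2).

Finally, let $0\notin K$. Then $H_n'(0)\to H'(0)>0$. For large $n$, the local inverse of $H_n$ at $0$ maps the points of $\C^+$ near $H_n(0)$ into $D$, so it agrees with $F_n$ there. As in \eqref{atom}, $\mu_n(\{H_n(0)\})=H_n'(0)$, which proves (3).
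\end{proof}

\begin{lem}\label{runge}
Let $\mu$ be of Jordan type as above, and choose $x_j\in\psi_j(\D)\cap\R$ for $1\le j\le p$. If $s_0$ is close enough to $1$, the functions $\varphi_n$ in Proposition \ref{perturb} can be chosen in either of the following ways.
\begin{enumerate}[\rm(a)]
\item They are rational, with poles only at $x_1,\dots,x_p$.
\item They have the form \eqref{simple}, for any prescribed $E\subset\R$ which accumulates at each $x_j$.
\end{enumerate}
\end{lem}

\begin{proof}
Take $s_0$ such that $x_j\in\psi_j(\{|\zeta|<s_0\})$ for all $j$. These sets are the components of $\Ch\setminus Q$. By Runge's theorem, there are rational functions $r_n$, with poles only at the $x_j$, which converge to $\varphi_\mu$ uniformly on $Q$. Replacing $r_n(w)$ by $\frac12\big(r_n(w)+\overline{r_n(\bar w)}\big)$ gives (a).

A function as in (a) is a real linear combination of $1$ and of powers $(w-x_j)^{-k}$. Each such power is the uniform limit on $Q$ of products $\prod_{l=1}^k(w-y_l)^{-1}$, where $y_1,\dots,y_k\in E$ are distinct and tend to $x_j$. Partial fractions put these products in the form \eqref{simple}. This gives (b).
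\end{proof}

\subsection{Proof of the main theorem}\label{sec:proof}

\begin{proof}[Proof of Theorems \ref{main} and \ref{refined}]
By Lemma \ref{nec}, it remains to derive (iii), (iv) and Theorem \ref{refined} from the assumption $\mu\in\Univ$. The weak topology is metrizable, so we may use diagonal sequences.

Apply Proposition \ref{dense}(1) with $x_0=0$. To each $\nu_n$, apply Proposition \ref{perturb} and Lemma \ref{runge}(a) with $p=1$ and $x_1=0$. A rational function whose only pole in $\Ch$ is $0$ is a polynomial in $1/w$. So each $\nu_n$ lies in the weak closure of $\Pol$, and hence so does $\mu$. This proves (iv). Theorem \ref{refined}(2) then follows from Lemma \ref{TV}(1).

Taking instead $x_0=x_1$ to be an accumulation point of $E$, and using Lemma \ref{runge}(b), we obtain Theorem \ref{refined}(1).

If $\mu$ has compact support, we start from Proposition \ref{dense}(3). The moments of $\nu_n$, and hence their free cumulants, converge to those of $\mu$. Proposition \ref{perturb}(2) and Lemma \ref{runge} now give Theorem \ref{refined}(3).

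It remains to prove (iii). If $\mu$ has no atom, this follows from Theorem \ref{refined}(1) and Lemma \ref{TV}(1). Otherwise, after a translation, we may assume that $\mu(\{0\})=m>0$. Take $\nu_n$ from Proposition \ref{dense}(2). Proposition \ref{perturb} and Lemma \ref{runge}(b), with $E=\R$, produce $\mu_n\in\QID_\R(\boxplus)$ and $a_n\in\R$ such that $\mu_n\wto\mu$ and $\liminf_n\mu_n(\{a_n\})\ge m$. The translates $\mu_n\boxplus\delta_{-a_n}$ still belong to $\QID_\R(\boxplus)$. By Lemma \ref{TV}(2), they converge to $\mu$ in total variation.
\end{proof}

\begin{rem}
The hypothesis in Theorem \ref{refined}(2) is necessary unless $\mu$ is a point mass. Indeed, if $\nu\in\Pol$ has an atom at $a$, then $F_\nu(a+iy)\to0$ as $y\downarrow0$. By \eqref{inv}, $\varphi_\nu$ then has no pole at $0$, so $\nu$ is a point mass.
\end{rem}

\section{Examples}

\subsection{Free convolution powers}

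For $\mu\in\PR$ and $t>1$, Belinschi and Bercovici \cite{BB04} constructed a measure $\mu^{\boxplus t}$ with Voiculescu transform $t\varphi_\mu$. They showed that there is an analytic map $\omega:\C^+\to\C^+$ with
\begin{equation}\label{sub}
F_{\mu^{\boxplus t}}=F_\mu\circ\omega,\qquad t\,\omega(z)-(t-1)F_\mu(\omega(z))=z .
\end{equation}
They also showed that $ta$ is an atom of $\mu^{\boxplus t}$ if and only if $\mu(\{a\})>1-1/t$. A standard estimate for subordination functions, combined with Theorem \ref{main}, has the following consequence.

\begin{thm}\label{power}
For every $\mu\in\PR$ and every $t\ge2$, we have $\mu^{\boxplus t}\in\Univ$. Thus $\mu^{\boxplus t}$ is a limit in total variation of FQID distributions, and a weak limit of distributions with finitely many nonzero free cumulants. The threshold $2$ is optimal.
\end{thm}

\begin{proof}
Put $h(u)=F_\mu(u)-u$, so that $\Im h\ge0$. By \eqref{sub}, $z=\omega(z)-(t-1)h(\omega(z))$. Hence $\omega$ is injective. Since $t\ge2$, we also get $\Im h(u)<\Im u$ for $u\in\omega(\C^+)$. For distinct $u,v\in\omega(\C^+)$, the Schwarz-Pick lemma gives
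\[
|h(u)-h(v)|^2\le\frac{\Im h(u)}{\Im u}\,\frac{\Im h(v)}{\Im v}\,|u-v|^2<|u-v|^2 .
\]
So $F_\mu$ is injective on $\omega(\C^+)$, and $F_{\mu^{\boxplus t}}$ is univalent.

Let $\mathbf b=\frac12(\delta_{-1}+\delta_1)$. For $1\le t<2$, the measure $\mathbf b^{\boxplus t}$ has two atoms. By Proposition \ref{singular}, it is not in $\Univ$.
\end{proof}

Chistyakov and G\"otze \cite{CG20} studied the distance from $\mu^{\boxplus n}$ to the FID distributions, which is positive for every $n$ unless $\mu$ is FID. With signed measures allowed, the distance is zero from $n=2$ on. We can now answer the first question of \cite{HMSU}.

\begin{cor}
The class of FQID distributions is not closed, either weakly or in total variation.
\end{cor}

\begin{proof}
The arcsine law $\mathbf b^{\boxplus2}$ lies in both closures by Theorem \ref{power}. Its $F$-transform is $\sqrt{z^2-4}$, so its Voiculescu transform satisfies $(w+\varphi(w))^2=w^2+4$. The right side has a simple zero at $2i$. Hence $\varphi$ has no analytic continuation to $\C^+$, and \eqref{LK} cannot hold.
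\end{proof}

\subsection{Monotone processes and unimodal distributions}

Theorems \ref{main} and \ref{refined} and Proposition \ref{FHS} give the following at once.

\begin{cor}
The weak limits of FQID distributions are exactly the laws at time $1$ of self-adjoint additive monotone increment processes. Every unimodal probability density is an $L^1$ limit of densities of distributions with finitely many nonzero free cumulants.
\end{cor}

This applies, for instance, to the uniform, exponential, normal and Cauchy densities.

\subsection{Distributions outside the closure}

By Proposition \ref{singular}, a distribution with two atoms, or with a nonzero singular continuous part, is not a weak limit of FQID distributions. Distributions with at least two atoms are weakly dense in $\PR$. Thus the density theorem of \cite{LPS} is reversed in the free case.

\begin{cor}
The classes $\QID(\boxplus)$ and $\Pol$ are nowhere dense in $\PR$ for the weak topology.
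\end{cor}

\section{Characteristic pairs and free cumulants}

\subsection{Convergence and support of characteristic pairs}

In \cite[Section 3.3]{HMSU} it is proved that convergence of free characteristic pairs implies weak convergence of the distributions, and the converse is left open. The converse fails at every nondegenerate FQID distribution, including the semicircle law.

\begin{prop}
Let $\mu$ be FQID and not a point mass. There are FQID distributions $\mu_n\wto\mu$ whose pairs $(b_n,\tau_n)$ satisfy $|\tau_n|(\R)\to\infty$. In particular, $\tau_n$ does not converge weakly.
\end{prop}

\begin{proof}
The pair $(b,\tau)$ of $\mu$ has $\tau\ne0$. Choose a nondegenerate compact interval $E$ which does not contain the support of $\tau$. By Theorem \ref{refined}(1), there are $\mu_n\in\QID_E(\boxplus)$ with $\mu_n\wto\mu$.

Suppose that $|\tau_n|(\R)$ is bounded along a subsequence. Along a further subsequence, $\tau_n$ converges weakly to a signed measure $\tau'$ on $E$. By Proposition \ref{facts}(2), $b_n$ then converges to some $b'$, and $(b',\tau')$ is a free characteristic pair of $\mu$. This contradicts uniqueness. The last assertion follows from the uniform boundedness principle.
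\end{proof}

The remaining question of \cite{HMSU} has a positive answer, with a short proof.

\begin{prop}
If an FQID distribution $\mu$ with pair $(b,\tau)$ has compact support, then so does $\tau$.
\end{prop}

\begin{proof}
For some $M$, the right side of \eqref{LK} agrees on $\{w\in\C^+:|w|>M\}$ with the series $\sum_n\kappa_n(\mu)w^{1-n}$. Hence $\Im\varphi_\mu(x+iy)\to0$ as $y\downarrow0$, locally uniformly for $|x|>M$. On the other hand, $-\pi^{-1}\Im\varphi_\mu(x+iy)$ is the Poisson integral of $(1+x^2)\tau(dx)$, and so converges vaguely to this measure. Therefore $\tau$ is supported in $[-M,M]$.
\end{proof}

\subsection{A criterion in terms of free cumulants}

A compactly supported distribution is FID if and only if the matrix $(\kappa_{j+k})_{j,k\ge1}$ is positive semidefinite \cite[Theorem 13.16]{NS}. The criterion for the closure is obtained by taking a logarithm.

\begin{thm}\label{criterion}
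Let $\mu\in\PR$ have compact support and free cumulants $\kappa_n$. Define numbers $\ell_{jk}$ by
\[
\Lambda(s,t):=-\log\Big(1-\sum_{j,k\ge1}\kappa_{j+k}s^jt^k\Big)=\sum_{j,k\ge1}\ell_{jk}s^jt^k .
\]
Then $\mu$ satisfies the equivalent conditions of Theorem \ref{main} if and only if the matrix $(\ell_{jk})_{j,k\ge1}$ is positive semidefinite.
\end{thm}

\begin{proof}
Near $\infty$, the inverse of $F_\mu$ is $H(w)=w+\sum_n\kappa_nw^{1-n}$, and
\[
\frac{H(u)-H(v)}{u-v}=1-\sum_{j,k\ge1}\kappa_{j+k}u^{-j}v^{-k}.
\]
Hence, for $M$ large and $x,y>M$,
\[
\log\frac{F_\mu(x)-F_\mu(y)}{x-y}=\Lambda\big(G_\mu(x),G_\mu(y)\big).
\]
The function $G_\mu$ maps $(M,\infty)$ onto an interval $(0,\delta)$. By Proposition \ref{Horn}, $\mu\in\Univ$ if and only if $\Lambda$ is conditionally positive semidefinite on $(0,\delta)$.

Since $\Lambda(0,t)=\Lambda(s,0)=0$, the restriction $\sum_jc_j=0$ can be removed: add a point with weight $-\sum_jc_j$ and let it tend to $0$. Finally, the kernel $\Lambda$ is positive semidefinite on $(0,\delta)$ if and only if its coefficient matrix is. One direction follows by summing the series, and the other by taking limits of divided differences at $0$.
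\end{proof}

\begin{cor}
Every compactly supported FQID distribution, and every member of $\Pol$, satisfies
\[
\kappa_2\kappa_4-\kappa_3^2\ge-\tfrac12\kappa_2^3 .
\]
Over the nondegenerate members of either class, the infimum of $\kappa_4/\kappa_2^2$ equals $-1/2$.
\end{cor}

\begin{proof}
We have $\ell_{11}=\kappa_2$, $\ell_{12}=\kappa_3$ and $\ell_{22}=\kappa_4+\kappa_2^2/2$, so the inequality follows from Theorem \ref{criterion}. The arcsine law $\mathbf b^{\boxplus2}$ has $\kappa_2=2$ and $\kappa_4=-2$. Theorem \ref{refined}(3), applied to this law, shows that the bound is sharp.
\end{proof}

For comparison, the infimum of $\kappa_4/\kappa_2^2$ is $0$ over FID distributions and $-1$ over all distributions. It is $-1/12$ when $\kappa_n=0$ for all $n\ge5$ \cite{CG11}.

Our use of Runge's theorem gives no bound on the number of cumulants needed.

\begin{problem}
Given $\mu\in\Univ$, how fast does the L\'evy distance from $\mu$ to the distributions with $\kappa_n=0$ for all $n>N$ tend to zero as $N\to\infty$?
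\end{problem}

\begin{thebibliography}{99}

\bibitem{BB04} S. T. Belinschi and H. Bercovici, Atoms and regularity for measures in a partially defined free convolution semigroup, \emph{Math. Z.} \textbf{248} (2004), 665--674.

\bibitem{BP00} H. Bercovici and V. Pata, A free analogue of Hin\v cin's characterization of infinite divisibility, \emph{Proc. Amer. Math. Soc.} \textbf{128} (2000), 1011--1015.

\bibitem{BV93} H. Bercovici and D. Voiculescu, Free convolution of measures with unbounded support, \emph{Indiana Univ. Math. J.} \textbf{42} (1993), 733--773.

\bibitem{BV95} H. Bercovici and D. Voiculescu, Superconvergence to the central limit and failure of the Cram\'er theorem for free random variables, \emph{Probab. Theory Related Fields} \textbf{103} (1995), 215--222.

\bibitem{CG11} G. P. Chistyakov and F. G\"otze, Characterization problems for linear forms with free summands, arXiv:1110.1527.

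\bibitem{CG20} G. P. Chistyakov and F. G\"otze, Approximation of free convolutions by free infinitely divisible laws, arXiv:2010.06516.

\bibitem{Fi} C. H. FitzGerald, On analytic continuation to a schlicht function, \emph{Proc. Amer. Math. Soc.} \textbf{18} (1967), 788--792.

\bibitem{FHS} U. Franz, T. Hasebe and S. Schlei{\ss}inger, Monotone increment processes, classical Markov processes, and Loewner chains, \emph{Dissertationes Math.} \textbf{552} (2020); arXiv:1811.02873.

\bibitem{Ho} R. A. Horn, On boundary values of a schlicht mapping, \emph{Proc. Amer. Math. Soc.} \textbf{18} (1967), 782--787.

\bibitem{HMSU} I. Hotta, W. M\l otkowski, N. Sakuma and Y. Ueda, On freely quasi-infinitely divisible distributions, arXiv:2107.09473.

\bibitem{Kh} A. A. Khartov, Denseness in total variation and the class of rational-infinitely divisible distributions, arXiv:2510.24219.

\bibitem{Ku} M. Kutlu, On a denseness result for quasi-infinitely divisible distributions, arXiv:2103.05393.

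\bibitem{LPS} A. Lindner, L. Pan and K. Sato, On quasi-infinitely divisible distributions, \emph{Trans. Amer. Math. Soc.} \textbf{370} (2018), 8483--8520.

\bibitem{Ma} J. Marcinkiewicz, Sur une propri\'et\'e de la loi de Gau{\ss}, \emph{Math. Z.} \textbf{44} (1939), 612--618.

\bibitem{NS} A. Nica and R. Speicher, \emph{Lectures on the Combinatorics of Free Probability}, Cambridge University Press, 2006.

\bibitem{NiSa} P. J. Nieminen and E. Saksman, Boundary correspondence of Nevanlinna counting functions for self-maps of the unit disc, \emph{Trans. Amer. Math. Soc.} \textbf{356} (2004), 3167--3187.

\bibitem{Po} Ch. Pommerenke, \emph{Boundary Behaviour of Conformal Maps}, Springer, 1992.

\bibitem{Ru} W. Rudin, \emph{Real and Complex Analysis}, third edition, McGraw-Hill, 1987.

\end{thebibliography}

\end{document}
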